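# Completeness of q-Wronskian Solutions of the q-Deformed KP and Constrained KP Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li and Cheng determined which $q$-Wronskian $\tau$ functions of the $q$-KP hierarchy solve the constrained ($q$-cKP) hierarchy. We replace the Wronskian ansatz by a hypothesis on one coefficient of the Lax operator. Let $q$ not be a root of unity. A power series solution of the $q$-cKP hierarchy is a $q$-Wronskian of $q$-exponential polynomials if and only if its potential $u_0$ satisfies a rational recurrence in $x$, of any order and with arbitrary time-dependent coefficients. It is algebro-geometric if and only if $u_0$ satisfies an algebraic $q$-difference equation. For the unconstrained hierarchy we find all solutions whose potential satisfies a rational recurrence. They are $q$-Wronskians over stationary seeds, apart from an elliptic family. This family occurs exactly when the step of the recurrence, $q$ or $q^{-1}$, is an algebraic integer.

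## 1 Introduction

The $q$-KP hierarchy is obtained from the KP hierarchy by using the $q$-derivative in the Lax operator. Its $\tau$ functions were constructed by Iliev [8]; see also [1]. Rational solutions appear in [4, 9], and the $q$-cKP hierarchy was introduced by Tu [15].

He, Li and Cheng [5] used gauge transformations to obtain generalized $q$-Wronskian $\tau$ functions. They also found the condition under which a $q$-Wronskian solves the $M$-component $l$-constrained hierarchy, a $q$-analogue of a theorem of Oevel and Strampp [13]. Later work treats generalized Wronskians for the constrained modified hierarchies [17, 18]. In the classical case, Helminck and van de Leur [6] express the constraint on the Grassmannian. These results do not say whether the $q$-cKP hierarchy has other solutions in closed form.

The purpose of this paper is to show that it has none, for a wide meaning of closed form. We ask only that the coefficient $u_0$ satisfy some recurrence

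$$u_0(Q^nx)=R\big(x,u_0(x),\dots,u_0(Q^{n-1}x)\big),\qquad Q=q\ \text{ or }\ Q=q^{-1},\tag{1.1}$$

where $R$ is a rational function whose coefficients may depend on the times. This covers rational functions, rational expressions in $q$-exponentials and basic hypergeometric series, nested $q$-sums and $q$-products, and series solutions of $q$-Painlevé equations. We prove that every such solution of the $q$-cKP hierarchy is one of the $q$-Wronskians of [5]. The statement has no classical counterpart: the elliptic KdV potential satisfies an explicit differential equation, but is not a Wronskian of exponential polynomials.

Several ingredients are known. Finite-dimensional KP orbits are algebro-geometric by Mulase [12]. Rational spectral curves lead to Wronskians by Krichever, Segal and Wilson [11, 14, 16]. The spectral data of commuting difference operators with only positive shifts are due to Mauleshova and Mironov [7]. The new steps are that an equation in $x$ alone forces a finite-dimensional orbit, and that (1.1) restricts the spectral curve.

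The paper is organized as follows. Section 2 recalls the $q$-KP hierarchy, and Section 3 introduces the two classes of series that we use. Section 4 proves that the solutions in question are algebro-geometric. Section 5 classifies them for the $q$-KP hierarchy (Theorem 2), and Section 6 for the $q$-cKP hierarchy (Theorem 3). Examples are in Section 7, and Section 8 concludes.

We end this section with notation. Throughout, $q\in\mathbb C^\times$ is not a root of unity. Put

$$\theta f(x)=f(qx),\qquad \beta=\frac1{(1-q)x},\qquad \partial_q=\beta(1-\theta),\qquad \Lambda=\partial_q-\beta .$$

Then $\Lambda\circ f=\theta(f)\Lambda$ and $\theta e_q(xz)=(1-z/\beta)e_q(xz)$. For a $q$-differential operator $P$,

$$(P\circ f\circ\partial_q^{-1}\circ g)_-=P(f)\circ\partial_q^{-1}\circ g.\tag{1.2}$$

Let $\mathcal O=\mathbb C[[t_1,t_2,\dots]]$, let $F$ be its fraction field, and write $\partial_k=\partial/\partial t_k$. The common constants of the $\partial_k$ in $F$ are $\mathbb C$. The $\theta$-invariants in $F((x))$ are $F$. For $a\in\mathbb C((z^{-1}))$ we write $\hat a=a(\beta)\in\mathbb C((x))$, and $\deg a$ is the highest power of $z$ in $a$.

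## 2 q-KP hierarchy

As in [5, 8], a *solution* is a Lax operator

$$L=S\partial_qS^{-1}=\partial_q+u_0+u_{-1}\partial_q^{-1}+\cdots,\qquad S=1-s\,\partial_q^{-1}+\cdots,\qquad \partial_kS=-(L^k)_-S .$$

The coefficients of $S$ are taken in $\mathcal O[[x]]$. With $B_k=(L^k)_+$ we have

$$\partial_kL=[B_k,L],\qquad \partial_kB_r-\partial_rB_k+[B_r,B_k]=0,\tag{2.1}$$

$$u_0=(\theta-1)s,\qquad u_{-1}=\partial_1s,\qquad s=\partial_1\ln\tau .\tag{2.2}$$

Put $E=e_q(xz)\exp\sum_k t_kz^k$. Operators act on $F((x))((z^{-1}))E$ through

$$\partial_q(fE)=\big(\beta f+(z-\beta)\theta f\big)E,\tag{2.3}$$

and $\sum p_i\partial_q^i$ sends $E$ to $(\sum p_iz^i)E$. The wave function $w=SE$ satisfies $Lw=zw$ and $\partial_kw=B_kw$.

**Lemma 1.** *The map $\chi(\sum p_i\partial_q^i)=\sum p_i\beta^i$ is a ring homomorphism from operators with coefficients in $F[[x]]$ to $F((x))$. It satisfies $\chi(a(L))=\hat a$ for $a\in\mathbb C((z^{-1}))$. If a $q$-differential operator $P$ is written in powers of $\Lambda$, its coefficient of $\Lambda^0$ is $\chi(P)$.*

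**Proof.** The substitution $z=\beta$ converges $x$-adically on $F[[x]]((z^{-1}))$. By (2.3), applying $\partial_q$ to $fE$ multiplies $f|_{z=\beta}$ by $\beta$. Hence applying $P$ multiplies it by $\chi(P)$, so $\chi$ is multiplicative. The other claims follow from $a(L)=Sa(\partial_q)S^{-1}$ and $\partial_q^i=(\Lambda+\beta)^i$. ∎

**Lemma 2.** *We have $\partial_k\chi(B_r)=\partial_r\chi(B_k)$, and*

$$(\theta-1)\partial_2s=(\theta+1)\partial_1^2s+\partial_1(2\beta u_0+u_0^2).\tag{2.4}$$

*For $i\ge0$,*

$$(\theta-1)u_{-i-1}=\partial_1u_{-i}+\Pi_i,\tag{2.5}$$

*where $\Pi_i$ is a polynomial over $\mathbb C$ in shifts and $q$-derivatives of $u_0,\dots,u_{-i}$. The value $u_{-i-1}|_{x=0}$ is a $\mathbb C$-linear combination of Taylor coefficients in $x$ of $u_0,\dots,u_{-i}$.*

**Proof.** Apply $\chi$ to the second equation in (2.1) to get the first claim. Since

$$B_2=\partial_q^2+(u_0+\theta u_0)\partial_q+\partial_q(u_0)+u_0^2+(\theta+1)u_{-1},$$

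we have $\chi(B_1)=\beta+u_0$ and $\chi(B_2)=(\beta+u_0)^2+(\theta+1)u_{-1}$. With (2.2) this gives (2.4).

Equation (2.5) is the coefficient of $\partial_q^{-i}$ in $\partial_1L=[\partial_q+u_0,L]$. Finally, $\chi(L)=\beta$ means $\sum_{j\ge0}u_{-j}\beta^{-j}=0$. Its coefficient of $x^{i+1}$ gives the last claim. ∎

Let $W\subset\mathbb C((z^{-1}))$ be the span of the Taylor coefficients of $w$ in $(x,t)$. This is Sato's space attached to $w$.

**Lemma 3.** *The space $W$ has a basis $w_k=z^k+\cdots$, $k\ge0$. An element $f\in\mathcal O[[x]]((z^{-1}))E$ has all its Taylor coefficients in $W$ if and only if $f=Pw$ for a $q$-differential operator $P$ over $\mathcal O[[x]]$.*

**Proof.** Every $t$-derivative of $w$ has the form $Pw$. So the series $w_k=\partial_q^kw|_{x=t=0}$ span $W$.

Clearly $Pw$ has its coefficients in $W$. Conversely, write $f=Pw$ with $P$ pseudo-differential. Then $P_-w=O(z^{-1})E$ has its coefficients in $W$. A nonzero coefficient of least weight would be an element of $W$ of negative degree. Hence $P_-=0$. ∎

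Define

$$\mathcal A=\{a\in\mathbb C((z^{-1})):a(L)_-=0\}=\{a:aW\subset W\}.$$

We call $L$ *algebro-geometric* if $\mathcal A$ contains elements of every sufficiently large degree. We recall the standard consequences of this condition.

If $a\in\mathcal A$ has degree $m>0$, then elements of least degree in each class modulo $m$ form a basis of $\mathcal A$ over $\mathbb C[a]$. So $\mathcal A$ is finitely generated, and its fraction field $\mathcal K$ has degree $m$ over $\mathbb C(a)$. Thus $\mathcal K$ is the function field of a smooth projective curve $X$, the *spectral curve*.

The valuation $-\deg$ is a point $\infty\in X$ with formal local parameter $z^{-1}$. By the degree count it is the only pole of $a$. Also $\mathcal Aw_0$ has finite codimension in $W$. Hence $W$ is a finitely generated $\mathcal A$-module, and

$$W\subset\mathcal Kw_0 .\tag{2.6}$$

## 3 Recurrent and q-algebraic series

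Fix $Q\in\{q,q^{-1}\}$ and put $\vartheta f(x)=f(Qx)$. For $y\in F((x))$ let $F\langle y\rangle=F(x,y,\vartheta y,\vartheta^2y,\dots)$.

- We call $y$ *recurrent* if $F\langle y\rangle$ is finitely generated over $F$. Equivalently, $\vartheta^ny\in F(x,y,\dots,\vartheta^{n-1}y)$ for some $n\ge0$, as in (1.1).
- We call $y$ *$q$-algebraic* if $F\langle y\rangle$ has finite transcendence degree over $F$. Equivalently, $G(x,y,\theta y,\dots,\theta^ny)=0$ for a nonzero polynomial $G$ over $F$.

Parts (b) and (c) of the next lemma use standard arguments; compare [2, 3].

**Lemma 4.** *Let $\mathcal P$ be either of these two classes.*

*(a) $\mathcal P$ is a field containing $F(x)$ and stable under $\theta^{\pm1}$ and all $\partial_k$. If $(\theta-1)y\in\mathcal P$, then $y\in\mathcal P$.*

*(b) The Taylor coefficients of a $q$-algebraic $y\in F[[x]]$ generate a field of finite transcendence degree over $\mathbb C$.*

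*(c) If $y\in\mathbb C((x))$ is recurrent, then $\mathbb C(x,y,\vartheta y,\dots)$ is finitely generated over $\mathbb C$. If $y$ is also algebraic over $\mathbb C(x)$, then $y\in\mathbb C(x)$.*

**Proof.** (a) Both finiteness properties pass to composita, to intermediate fields and to images under $\theta^{\pm1}$.

Let $y_1,\dots,y_m$ be generators, respectively a transcendence basis, of $K=F\langle y\rangle$ over $F$. Then $K(\partial_ky_1,\dots,\partial_ky_m)$ contains $\partial_kK$, and hence every $\vartheta^n\partial_ky$.

If $(\theta-1)y\in\mathcal P$, then $g=\vartheta y-y\in\mathcal P$, and $F\langle y\rangle\subset F\langle g\rangle(y)$.

(b) Choose $G(x,Y_0,\dots,Y_n)$ of least total degree in the $Y_i$. Then the series $\partial G/\partial Y_i$, evaluated at $Y_j=\theta^jy$, do not all vanish. Let $\nu$ be their least order in $x$, and let $\gamma_i$ be their coefficients of $x^\nu$.

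Write $y=\sum y_mx^m$. For $m>\nu$, Taylor's formula shows that the coefficient of $x^{m+\nu}$ in $G$, evaluated at $\sum_{j<m}y_jx^j$, is $-y_m\sum_i\gamma_iq^{im}$. The numbers $q^m$ are distinct, so the last sum is nonzero for large $m$. Thus all $y_m$ lie in one finitely generated extension of $\mathbb C$.

(c) Clear the denominator in the recurrence, and expand its coefficients in a basis of $F$ over $\mathbb C$. Some component is a recurrence over $\mathbb C$ with nonzero denominator. This proves the first claim.

If $y$ is algebraic, the field is a finite extension of $\mathbb C(x)$, and $\vartheta$ is an automorphism of it by comparison of degrees. Its finite set of branch points is invariant under $x\mapsto Qx$, so it lies in $\{0,\infty\}$. The field is therefore $\mathbb C(x^{1/d})$. It lies in $\mathbb C((x))$, so $d=1$. ∎

## 4 Algebro-geometric solutions of the q-KP hierarchy

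Write $s=\sum_{n\ge0}s_nx^n$ and $\bar s=s-s_0$. An equation for $u_0$ in $x$ says that $\bar s$ moves in a finite-dimensional family. It does not directly bound the derivatives $\partial_1^k\bar s$, which are needed to recover $L$. The next proposition bounds them, using the nonlinear term of (2.4).

**Proposition 1.** *If $F_0=\mathbb C(s_n:n\ge1)$ has finite transcendence degree over $\mathbb C$, then so has $F_1=\mathbb C(\partial_1^ks_n:k\ge0,\ n\ge1)$.*

**Proof.** (1) *Linearization.* Let $\Omega$ be the space of Kähler differentials of $F$ over $\mathbb C$. The commuting derivations $\partial=\partial_1$ and $\partial_2$ act on it as Lie derivatives. The $ds_n$, $n\ge1$, span a finite-dimensional $F$-space. Let $\mathcal V$ be the left $F[\partial]$-module they generate. It suffices to show that $\dim_F\mathcal V<\infty$. Suppose that this fails.

Let $\pi$ delete the constant term of a series in $x$. On $xF[[x]]$ define the $F$-linear maps

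$$\mu=(\theta+1)(\theta-1)^{-1},\qquad \mathcal Ny=2(\theta-1)^{-1}\pi\big[(\beta+u_0)(\theta-1)y\big].$$

The eigenvalues $\mu_n=(q^n+1)/(q^n-1)$ of $\mu$ on $x^n$ are distinct. By (2.4), the series $\eta=\sum_{n\ge1}ds_n\,x^n$ satisfies

$$\partial_2\eta=\mu\,\partial^2\eta+\partial(\mathcal N\eta).\tag{4.1}$$

In particular $\partial_2\mathcal V\subset\mathcal V$.

Let $H$ be the set of $F[\partial]$-linear maps $\mathcal V\to F((\partial^{-1}))$. It is a right vector space over $F((\partial^{-1}))$. A finitely generated $F[\partial]$-module of infinite dimension has a free direct summand, so $H\ne0$. For $h\in H$, the map $h'=h\circ\partial_2-\partial_2\circ h$ also lies in $H$; here $\partial_2$ acts on $F((\partial^{-1}))$ coefficientwise.

Put

$$Y_h=h(\eta)=\sum_{k\le m}y_k\partial^k,\qquad y_k\in xF[[x]].$$

The order is bounded because the $ds_n$ span a finite-dimensional space. Equation (4.1) gives

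$$Y_{h'}=\mu\,\partial^2\circ Y_h+\partial\circ\mathcal NY_h-\partial_2(Y_h).\tag{4.2}$$

Let $\mathcal T$ be the space of series $\delta\bar s$, where $\delta$ runs over the $\mathbb C$-derivations $F_0\to F$. It is finite-dimensional over $F$. Every $y_k$ lies in $\mathcal T$, because taking the coefficient of $\partial^k$ in $h(df)$ is such a derivation of $f$.

(2) *A first tangent vector.* Let $\mathcal T_0\subset\mathcal T$ consist of the coefficients $y_0$ of those $Y_h$ that have order at most $0$. This is a nonzero $F$-subspace, since $h$ can be multiplied on the right by elements of $F$ and by powers of $\partial$.

Applying (4.2) and passing to $h'\partial^{-2}$ shows that $\mu\mathcal T_0\subset\mathcal T_0$. So $\mathcal T_0$ is spanned by monomials. Fix $j\ge1$ with $x^j\in\mathcal T_0$.

(3) *A second tangent vector.* Choose $h$ with $Y_h=x^j+y\,\partial^{-1}+\cdots$. Applying (4.2) and passing to $(h'-\mu_jh\partial^2)\partial^{-1}$ gives

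$$(\mu-\mu_j)y+\mathcal Nx^j\in\mathcal T_0.\tag{4.3}$$

Put

$$g=\pi\Big(x^j\bar s+\frac{q}{(1-q)^2}x^{j-1}\Big).$$

Direct calculation gives

$$(\theta-1)(\mu-\mu_j)=-\frac{2(\theta-q^j)}{q^j-1},\qquad (\theta-q^j)g=q^j\pi\big[(\beta+u_0)x^j\big].$$

Hence $\mathcal Nx^j=-\kappa(\mu-\mu_j)g$, where $\kappa=q^{-j}(q^j-1)^2\ne0$. So (4.3) says that $(\mu-\mu_j)(y-\kappa g)\in\mathcal T_0$.

The space $\mathcal T_0$ is spanned by monomials and contains $x^j$, and the $\mu_n$ are distinct. Therefore $y-\kappa g\in\mathcal T_0$. Since $y\in\mathcal T$, we get $g\in\mathcal T$.

(4) *Commutators.* We now have derivations with $\delta_1\bar s=x^j$ and $\delta\bar s=g$. Both map $F_0$ into itself. Define $\delta_{m+1}=[\delta_m,\delta]$. If $\delta_m\bar s=x^{mj}$, then

$$\delta_{m+1}\bar s=\delta_m(g)-\delta(x^{mj})=x^{(m+1)j}.$$

So $\mathcal T$ contains $x^{mj}$ for all $m\ge1$. This contradicts $\dim_F\mathcal T<\infty$. ∎

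**Theorem 1.** *Let $\mathcal P$ be the class of recurrent series or the class of $q$-algebraic series. Then $u_0\in\mathcal P$ if and only if $L$ is algebro-geometric and $\hat a\in\mathcal P$ for all $a\in\mathcal K$.*

**Proof.** (1) Let $u_0\in\mathcal P$. Its Taylor coefficients are $(q^n-1)s_n$. By Lemma 4(b) and Proposition 1, the field $F_1$ has finite transcendence degree.

Let $F_L$ be the field generated over $\mathbb C$ by the Taylor coefficients of all the $u_{-i}$. Lemma 2 and induction on $i$ give $F_L\subset F_1$. By the Lax equations, $F_L$ is stable under every $\partial_k$.

The derivations of $F_L$ form a finite-dimensional $F_L$-space. Choose a basis $\{\partial_k:k\in I\}$ of the span of the restrictions of the $\partial_k$. For large $m$ write $\partial_m=\sum_{k\in I}c_{mk}\partial_k$ on $F_L$. Commuting this relation with each $\partial_r$ shows that $c_{mk}\in\mathbb C$.

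Thus $P_m=B_m-\sum_k c_{mk}B_k$ commutes with $L$. Then $S^{-1}P_mS$ commutes with $\partial_q$, so it is independent of $x$. Hence $P_m=a_m(L)$ with $a_m\in F((z^{-1}))$ of degree $m$, and $a_m(\beta)=\chi(P_m)$. By Lemma 2,

$$\partial_r\chi(P_m)=\Big(\partial_m-\sum_k c_{mk}\partial_k\Big)\chi(B_r)=0\qquad\text{for all } r.$$

So $a_m\in\mathcal A$, and $L$ is algebro-geometric.

By (2.5) and Lemma 4(a), all $u_{-i}$ lie in $\mathcal P$. For $a\in\mathcal A$, the series $\hat a=\chi(a(L)_+)$ is a polynomial in $\beta$ and in shifts of the $u_{-i}$. Hence $\hat a\in\mathcal P$. The same holds on $\mathcal K$, because $\mathcal P$ is a field.

(2) For the converse, put $\mathbb K=F((x))$ and $\mathcal A_{\mathbb K}=\mathbb K\otimes\mathcal A\subset\mathbb K((z^{-1}))$. For $n\in\mathbb Z$ let

$$\psi_n=\frac{\Lambda^nw}{w}=z^n-\rho_nz^{n-1}+\cdots,\qquad I_n=\operatorname{span}_{\mathbb K}\{\psi_k:k\ge n\}.$$

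Comparing coefficients in $z\psi_n=\Lambda^nLw/w$ gives

$$\rho_{n+1}-\rho_n=\theta^n(\beta+u_0).\tag{4.4}$$

For $a\in\mathcal A$, Lemma 1 gives

$$a\psi_n=\frac{\Lambda^na(L)w}{w}\in\theta^n(\hat a)\psi_n+I_{n+1}.$$

So each $I_n$ is an $\mathcal A_{\mathbb K}$-module, and $\mathfrak m_nI_n\subset I_{n+1}$, where $\mathfrak m_n$ is the maximal ideal generated by the elements $a-\theta^n(\hat a)$. Each $I_n$ differs from $\mathcal A_{\mathbb K}$ by finite-dimensional spaces, so it is a fractional ideal.

The ideal $\mathfrak m_n$ contains no nonzero element of $\mathcal A$, so it is a smooth point of $\operatorname{Spec}\mathcal A_{\mathbb K}$. Therefore $\mathfrak m_n$ is invertible and $\dim I_n/\mathfrak m_nI_n=1$. It follows that $I_{n+1}=\mathfrak m_nI_n$.

A finite set of generators of $I_0$ is defined over a finitely generated subfield $K_0\subset\mathbb K$. Let $K$ be generated over $FK_0$ by $x$ and the $\vartheta^k\hat a$, for $k\ge0$ and $a$ in a finite generating set of $\mathcal A$. By hypothesis, $K$ is finitely generated over $F$ in the recurrent case, and has finite transcendence degree in the $q$-algebraic case.

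The ideals $I_n$ with $n\ge0$ (if $Q=q$), or with $n\le0$ (if $Q=q^{-1}$), are spanned by series with coefficients in $K$. The unique monic element $\psi_n$ of least degree in $I_n$ then has coefficients in $K$. By (4.4), $\vartheta^ku_0\in K$ for all $k\ge1$. Hence $u_0\in\mathcal P$. ∎

## 5 q-Wronskian solutions of the q-KP hierarchy

We first describe the seeds. For $b\in x\mathbb C[[x]]$ define $\lambda_b=z+O(z^{-1})$ by $\hat\lambda_b=\beta+b$. Let $e_b\in\mathbb C[\lambda][[x]]$ be the solution of

$$(\partial_q+b)e_b=\lambda e_b,\qquad e_b|_{x=0}=1 .$$

Let $\xi_k$ be the polynomial with $\xi_k(\lambda_b)=z^k+O(z^{-1})$, and put

$$\Phi_b(\lambda)=e_b(x,\lambda)\exp\sum_kt_k\xi_k(\lambda).$$

The ratio $r=e_b(x,\lambda_b)/e_q(xz)$ satisfies

$$\frac{\theta r}{r}=\frac{\lambda_b(\beta)-\lambda_b(z)}{\beta-z}\in1+xz^{-1}\mathbb C[[x,z^{-1}]].$$

Hence $\Phi_b(\lambda_b)=(1+O(z^{-1}))E$. This is the wave function of the stationary solution $L_b$ defined by $\lambda_b(L_b)=\partial_q+b$, for which $B_k=\xi_k(\partial_q+b)$. Its potential is $b$, and its space $W$ is $\mathbb C[\lambda_b]$. For $b=0$ we recover the free operator $\partial_q$.

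A *condition* is a functional $c(p)=\sum c_{ij}\,p^{(j)}(\lambda_i)$ on $\mathbb C[\lambda]$, with finitely many terms. It defines an eigenfunction $\phi_c=c(\Phi_b)$ of $L_b$. For $b=0$ these are the *$q$-exponential polynomials*

$$\phi_c=\sum_{i,j}c_{ij}\,\partial_\lambda^j\Big(e_q(\lambda x)\,e^{\sum_kt_k\lambda^k}\Big)\Big|_{\lambda=\lambda_i}.\tag{5.1}$$

An $N$-dimensional space $\mathcal C$ of conditions, with basis $c_1,\dots,c_N$, is *admissible* if it annihilates no nonzero polynomial of degree less than $N$. We allow $N=0$. Since $\partial_q^k\Phi_b|_{x=t=0}$ is monic of degree $k$ in $\lambda$, admissibility says that

$$W_N^q(\phi_{c_1},\dots,\phi_{c_N})=\det\big(\partial_q^{k-1}\phi_{c_i}\big)$$

is a unit of $\mathcal O[[x]]$.

Let $T$ be the monic $q$-differential operator of order $N$ that kills the $\phi_c$, $c\in\mathcal C$. By [5, Section 4],

$$L_{b,\mathcal C}=TL_bT^{-1}$$

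is a solution, and its $\tau$ function is this $q$-Wronskian times the $\tau$ function of $L_b$.

The following is the $q$-version of the classical description of rational spectral curves [11, 14, 16].

**Proposition 2.** *A solution is algebro-geometric with spectral curve of genus zero if and only if it is some $L_{b,\mathcal C}$. In that case $\mathcal K=\mathbb C(\lambda_b)$.*

**Proof.** Suppose $X$ has genus zero. Then $\mathcal K=\mathbb C(\lambda)$ for a unique $\lambda=\lambda_b$, and $\mathcal A$ has finite codimension in $\mathbb C[\lambda]$. By (2.6), $\mathbb C[\lambda]W=\gamma\,\mathbb C[\lambda]$ for some $\gamma=z^{-N}+\cdots$ with $N\ge0$.

The subspace $\gamma^{-1}W\subset\mathbb C[\lambda]$ contains polynomials of exactly the degrees $N,N+1,\dots$. It also contains the nonzero ideal $\{p:p\,\mathbb C[\lambda]\subset\mathcal A\}$. Its annihilator $\mathcal C$ is therefore an admissible $N$-dimensional space of conditions.

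Lemma 3, applied to $L_b$, gives $\gamma^{-1}w=T\Phi_b(\lambda_b)$ with $T$ monic of order $N$. Applying $c\in\mathcal C$ to the Taylor coefficients gives $T\phi_c=0$. The equation $Lw=zw$ gives $LT=TL_b$. So $L=L_{b,\mathcal C}$.

Conversely, let $L=L_{b,\mathcal C}$. The polynomials $p$ with $c(p\,\cdot)=0$ for all $c\in\mathcal C$ form a nonzero ideal. For such $p$, the operator $T\,p(\partial_q+b)$ kills all the $\phi_c$, so it is right divisible by $T$. Hence $p(\lambda_b)\in\mathcal A$.

Thus $L$ is algebro-geometric and $\mathcal K\supset\mathbb C(\lambda_b)$. For nonconstant $p$ in the ideal, both fields have degree $\deg p$ over $\mathbb C(p(\lambda_b))$. So they coincide. ∎

**Theorem 2.** *The potential $u_0$ of a solution $L$ of the $q$-KP hierarchy is recurrent if and only if one of the following holds.*

*(I) $L=L_{b,\mathcal C}$, where $b$ is recurrent.*

*(II) $Q$ is an algebraic integer, $L$ is algebro-geometric with $(X,\infty)\cong(\mathbb C/\Gamma,0)$, and the flat coordinate of $\mathbb C/\Gamma$ is a polynomial in $z^{-1}$.*

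**Proof.** (1) Let $u_0$ be recurrent. By Theorem 1 and Lemma 4(c), the field

$$\mathcal E=\mathbb C(x,\vartheta^n\hat a:a\in\mathcal K,\ n\ge0)\subset\mathbb C((x))$$

is finitely generated over $\mathbb C$. It is stable under $\vartheta$. If $X$ has genus zero, Proposition 2 gives (I), since $b=\hat\lambda_b-\beta$. Assume that the genus is positive.

Let $Y$ be a smooth projective variety with function field $\mathcal E$. The endomorphism $\vartheta$ is a dominant rational self-map of $Y$. It acts on the finite-dimensional space $\mathcal H=H^0(Y,\Omega^1)$ through an endomorphism of the Albanese variety. That endomorphism preserves the period lattice, so the eigenvalues of $\vartheta$ on $\mathcal H$ are algebraic integers.

The inclusion $\mathcal E\subset\mathbb C((x))$ gives a linear map $\mathcal H\to\mathbb C((x))\,dx$, sending $f\,dg$ to $fg'(x)\,dx$. It commutes with $\vartheta$, so its image is finite-dimensional and $\vartheta$-stable. The image is therefore spanned by monomials $x^{j-1}dx$. For each monomial that occurs, $Q^j$ is an eigenvalue of $\vartheta$ on $\mathcal H$.

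A holomorphic differential on $X$ pulls back to $\mathcal H$. Its image is its expansion at $\infty$ in the parameter $x=z^{-1}/(1-q)$. Consequently every holomorphic differential on $X$ has the form (polynomial in $x$)$\,dx$. One of them does not vanish at $\infty$, so $j=1$ occurs and $Q$ is an algebraic integer.

Suppose the genus is at least two. The ratio of two independent holomorphic differentials is then a nonconstant element of $\mathcal K\cap\mathbb C(z)$. So every $\hat a$, $a\in\mathcal K$, is algebraic over $\mathbb C(x)$. Lemma 4(c) gives $\mathcal K\subset\mathbb C(z)$, contradicting Lüroth's theorem. Hence the genus is one, and integrating the holomorphic differential gives (II).

(2) Conversely, in case (I) we have $\mathcal K=\mathbb C(\lambda_b)$, and $\hat\lambda_b=\beta+b$ is recurrent. Theorem 1 applies.

In case (II), the series $\hat a$ are rational in $\wp(p(x))$ and $\wp'(p(x))$, where $p=\sum_{j\ge1}p_jx^j$ is a polynomial. All the polynomials $p(Q^nx)$, $n\ge0$, lie in the group $\sum_j\mathbb Z[Q]\,p_jx^j$. This group is finitely generated because $Q$ is an algebraic integer. By the addition theorem for $\wp$, all the $\vartheta^n\hat a$ lie in one finitely generated field. Theorem 1 applies again. ∎

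## 6 q-Wronskian solutions of the q-cKP hierarchy

A solution belongs to the *$M$-component $l$-constrained hierarchy* [5, 15] if

$$(L^l)_-=\sum_{i=1}^Mf_i\circ\partial_q^{-1}\circ g_i,\qquad f_i,g_i\in\mathcal O[[x]].\tag{6.1}$$

Here $l\ge1$ and $M\ge0$; the case $M=0$ is the $q$-Gelfand–Dickey hierarchy. We will not need the evolution equations of $f_i$ and $g_i$. For a condition $c$, write $\lambda^lc$ for the condition $p\mapsto c(\lambda^lp)$.

**Theorem 3.** *Let $L$ be a solution satisfying (6.1).*

*(a) The potential $u_0$ is $q$-algebraic if and only if $L$ is algebro-geometric.*

*(b) The following are equivalent:*

1. *$u_0$ is recurrent, for either choice of $Q$;*
2. *$L$ has a $\tau$ function satisfying a nontrivial linear $q$-difference equation with coefficients in $F[x]$;*
3. *$L=L_{0,\mathcal C}$ for an admissible $\mathcal C$, so that $\tau=W_N^q(\phi_{c_1},\dots,\phi_{c_N})$ with entries (5.1).*

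*(c) The spaces $\mathcal C$ that occur in (b), for given $l$ and $M$, are exactly the admissible ones with*

$$\dim(\mathcal C+\lambda^l\mathcal C)\le\dim\mathcal C+M.\tag{6.2}$$

**Proof.** By linear algebra there is a nonzero $q$-differential operator $A$ over $\mathcal O[[x]]$, of order at most $M$, that kills $f_1,\dots,f_M$. By (1.2), $B=AL^l$ is a $q$-differential operator, and $z^lAw=Bw$. Taking a nonzero Taylor coefficient, we find $v\in W$ with $v\ne0$ and $z^lv\in W$. If $L$ is algebro-geometric, (2.6) then gives

$$z^l\in\mathcal K .\tag{6.3}$$

In that case every $\hat a$, $a\in\mathcal K$, is algebraic over $\mathbb C(x)$.

(a) An algebraic function is $q$-algebraic, so the claim follows from Theorem 1.

(b) Assume (1). By Theorem 1 and (6.3), every $\hat a$ is both recurrent and algebraic. Lemma 4(c) gives

$$\mathbb C(z^l)\subset\mathcal K\subset\mathbb C(z).$$

So $\mathcal K=\mathbb C(z^d)$ for some $d$. Since $\mathcal K$ contains an element of degree one, $d=1$. Proposition 2 now gives (3), with $\lambda_b=z$ and hence $b=0$.

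Assume (3). The relation $\theta e_q(\lambda x)=(1-\lambda/\beta)e_q(\lambda x)$ and its $\lambda$-derivatives put the $\phi_c$ in a finite-dimensional $\theta$-stable space over $F(x)$. The span of the $N$-fold products from this space is again finite-dimensional and $\theta$-stable, and it contains $\tau$. This proves (2).

Finally, (2) implies (1) by (2.2) and Lemma 4(a).

(c) This is the criterion of [5, Section 6], written in terms of conditions. We include the argument.

Let $L=T\partial_qT^{-1}$ satisfy (6.1). Then $AT\partial_q^l=BT$. Since $\partial_q^l\phi_c=\phi_{\lambda^lc}$, the nonzero operator $AT$ kills $\phi_c$ for all $c\in\mathcal C+\lambda^l\mathcal C$. Its kernel has dimension at most $N+M$ over $F$. Independent conditions give $F$-independent functions, because $\partial_q^k\phi_c|_{x=t=0}=c(\lambda^k)$. This proves (6.2).

Conversely, assume (6.2). Choose the basis so that $\lambda^lc_i\in\mathcal C$ for $i>M$. By [5, Section 6], $T^{-1}=\sum_i\phi_{c_i}\circ\partial_q^{-1}\circ g_i$ for suitable $g_i$. Hence (1.2) gives

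$$(L^l)_-=\sum_iT(\phi_{\lambda^lc_i})\circ\partial_q^{-1}\circ g_i .$$

The terms with $i>M$ vanish. ∎

**Remark.** In particular, every solution of (6.1) whose potential is rational in $x$, or rational in finitely many solutions of linear $q$-difference equations over $F(x)$, is a $q$-Wronskian with entries (5.1). This holds for every $q$ that is not a root of unity.

## 7 Examples

**7.1 An algebraic equation is not enough in Theorem 3(b).** Take $\lambda_b=\sqrt{z^2-\kappa}$ with $\kappa\ne0$. Then $L_b^2=(\partial_q+b)^2+\kappa$ solves the $q$-KdV hierarchy. Its potential

$$u_0=\sqrt{\beta^2-\kappa}-\beta$$

is algebraic. By Lemma 4(c) it is not recurrent.

**7.2 The recurrence is needed at all times.** Let $c$ be the functional with $c(\lambda^n)=q^{n^2}$. Put

$$\phi=c(\Phi_0),\qquad T=\partial_q-\frac{\partial_q\phi}{\phi}.$$

By [5], $L=T\partial_qT^{-1}$ satisfies (6.1) with $l=M=1$. At $t=0$ we have $\partial_q\phi=q\,\theta^2\phi$, so $u_0|_{t=0}$ is recurrent.

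Here $W=z^{-1}\ker c$. If $L$ were algebro-geometric, $\mathcal A$ would consist of polynomials in $z$ preserving $\ker c$. Then $q^{n^2}$ would satisfy a linear recurrence with constant coefficients. This is impossible, since the Hankel determinants $\det(q^{(i+j)^2})$ are nonzero multiples of Vandermonde determinants. By Theorem 3(a), $u_0(x,t)$ is not even $q$-algebraic.

**7.3 The seeds are needed in Theorem 2.** Take $\lambda_b=z+\kappa/z$ with $\kappa\ne0$. Then

$$b=\kappa(1-q)x,\qquad e_b(x,\lambda_b)=e_q(xz)\,e_q(\kappa x/z).$$

Let $c$ be a generic combination of the evaluations at $\lambda_b(\nu)$ and $\lambda_b(q\nu)$. The ratio of the two terms of $\phi_c$ is rational in $x$. Hence so is

$$u_0=b+(\theta-1)\partial_1\ln\phi_c .$$

Since $\mathcal K=\mathbb C(z+\kappa/z)\ne\mathbb C(z)$, this solution is not of the form $L_{0,\mathcal C}$.

**7.4 The elliptic case occurs.** Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice $\Gamma$, let $\alpha\notin\Gamma$, and put $y=z^{-1}$. Let $\Omega_k(y)=y^{-k}+O(y)$ be $\frac{(-1)^{k-1}}{(k-1)!}\zeta^{(k-1)}(y)$ with its constant term removed. The Baker–Akhiezer function

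$$\Psi(t,z)=\frac{y\,\sigma(\alpha+t_1-y)}{\sigma(y)\,\sigma(\alpha+t_1)}\exp\sum_kt_k\Omega_k(y)$$

is a KP wave function [10]. The span of its Taylor coefficients is stable under $\wp(y)$ and $\wp'(y)$.

By [8], the substitution

$$t_k\mapsto t_k+\frac{(1-q)^k}{k(1-q^k)}x^k$$

turns a KP wave function into a $q$-KP wave function. The resulting solution has spectral curve $\mathbb C/\Gamma$ with flat coordinate $z^{-1}$. Expanding to first order in $y$ and using (2.2), we find

$$u_0=\zeta(\alpha+t_1+qx)-\zeta(\alpha+t_1+x)+\zeta\big((1-q)x\big)-\beta .$$

By Theorem 2, this potential is recurrent exactly when $Q$ is an algebraic integer. For $q=\sqrt2-1$ it is recurrent in both directions. For $q=1/2$ it is recurrent only with $Q=2$, by the duplication formula familiar from Lattès maps. For $q=2/3$ it is recurrent in neither direction.

## 8 Conclusions and discussions

Theorem 3 turns the reduction criterion of [5] into a classification. The $q$-Wronskians with entries (5.1) that satisfy (6.2) are all the solutions of the $q$-cKP hierarchy whose potential obeys a rational recurrence in $x$. For these solutions, a nonlinear recurrence for $u_0$ forces a linear one for $\tau$. Allowing an implicit algebraic equation adds exactly the remaining algebro-geometric solutions. Without the constraint, Theorem 2 adds the stationary seeds and, when $Q$ is an algebraic integer, one elliptic family.

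The proofs assume that $q$ is not a root of unity, that the dressing operator is a power series in $x$ and $t$, and that the recurrence holds with all times present. Example 7.2 shows that a recurrence at a single time is not sufficient. Proposition 1 uses only $t_1$ and $t_2$. We do not know whether a recurrence along these two flows already implies the conclusions.
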